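\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\bar\alpha}

\begin{document}

\begin{center}
{\large\bf H\"older regularity of the stochastic wave equation\\[2mm]
with variable coefficients in dimension 3}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We consider a non-linear stochastic wave equation in $\R^3$ whose coefficients are smooth functions of time and space. The noise is multiplicative and white in time, with a Riesz-type spatial covariance of order $\beta\in\,]0,2[$. We prove that on any time interval there is a unique random field solution. It has moments of all orders and, for the Riesz kernel and smooth data, it is jointly H\"older continuous of every order less than $1-\beta/2$. Nothing is assumed about the light rays, which may form arbitrary caustics. The proof moves increments from the fundamental solution to the covariance and to the integrand, as Dalang and Sanz-Sol\'e did for the d'Alembertian. Kirchhoff's formula is replaced by a bound on the time-integrated Riesz energy of the dyadic pieces of the fundamental solution. We also show that the exponent is optimal for every such operator, and that Dalang's spectral condition alone is no longer sufficient.

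\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{spde}
\cL u(t,x)=\sigma(u(t,x))\dot F(t,x)+b(u(t,x)),\qquad u(0)=v_0,\quad \partial_tu(0)=\tilde v_0,
\end{equation}
on $[0,T]\times\R^3$, where $T>0$ is arbitrary and
\begin{equation}\label{op}
\cL=\partial_t^2-\sum_{i,j=1}^3a_{ij}(t,x)\partial_i\partial_j+c_0(t,x)\partial_t+\sum_{j=1}^3c_j(t,x)\partial_j+c(t,x).
\end{equation}
The coefficients of $\cL$ are real, and they are bounded together with all their derivatives. The matrix $(a_{ij})$ is symmetric and uniformly positive definite. The functions $\sigma$ and $b$ are Lipschitz, and $F$ is a centred Gaussian noise with
\[
E\big(F(\varphi)F(\psi)\big)=\int_0^Tds\iint\varphi(s,y)\psi(s,y')f(y-y')\,dy\,dy'.
\]
The main example is the Riesz kernel $f(x)=k_\beta(x)=|x|^{-\beta}$, $0<\beta<2$. We ask whether the solution is a {\em random field}, with a value at each point $(t,x)$, and how regular its paths are.

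For $\cL=\partial_t^2-\Delta$, the answer is known. Dalang \cite{D} constructed a random field solution under the condition
\begin{equation}\label{dalang}
\int_{\R^3}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty
\end{equation}
on the spectral measure $\mu$ of $f$. Dalang and Sanz-Sol\'e \cite{DS} proved that for $f=k_\beta$ the paths are H\"older continuous of every order less than $1-\beta/2$, and that this is optimal. Other covariances are treated in \cite{HHN}, and non-Lipschitz coefficients in \cite{MS,HT}. All these works use Kirchhoff's formula, by which the fundamental solution acts as convolution with a finite non-negative measure. Conus and Dalang \cite{CD} dispense with positivity, but they need the solution to be stationary in space, and for non-affine $\sigma$ they obtain second moments only.

Much less is known for variable coefficients. Ascanelli and S\"u\ss\ \cite{AS} constructed random field solutions of {\em linear} equations by means of Fourier integral operators. For semilinear equations, Ascanelli, Coriasco and S\"u\ss\ \cite{ACS} obtained solutions with values in Sobolev spaces, in the line of the Hilbert space theory of \cite{P,DM}. For $f=k_\beta$, that theory gives fewer than $1-\beta/2$ derivatives in $L^2$, whereas continuity would require more than $3/2$. To our knowledge, the existence of a random field solution of (\ref{spde}) has remained open when the $a_{ij}$ depend on $x$. There are two obstacles. Translation invariance is lost. Moreover, once the rays issued from a point have crossed a caustic, the fundamental solution is in general not even a signed measure.

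Our main result, Theorem \ref{main}, solves this problem. For every operator (\ref{op}) and every $T$, equation (\ref{spde}) has a unique solution, and it is a continuous random field with moments of all orders. For all the covariances considered in \cite{DS}, the H\"older exponent allowed by the noise is the same as for the d'Alembertian. Some pointwise hypothesis on $f$ is needed: in Proposition \ref{counter}, condition (\ref{dalang}) holds and yet the solution of a linear equation is unbounded.

Let us recall the idea of \cite{DS}, on which the proof rests. Write $G$ for the fundamental solution, $Z=\sigma(u)$ and $\tau_hv=v(\cdot-h)$. For a convolution kernel, an increment in $x$ is an increment in the variable of integration $y$, and
\begin{equation}\label{transfer}
(G-\tau_hG)Z=\big(GZ-\tau_h(GZ)\big)+\tau_h\big(G\,(Z-\tau_{-h}Z)\big).
\end{equation}
In the second term, the increment falls on $Z$ and is handled by Gronwall's lemma. In the first, it falls on the covariance and produces $2f-\tau_hf-\tau_{-h}f$. This is of the order of $|h|^{2\alpha}$ times a fractional derivative of $f$, namely $k_{\beta+2\alpha}$. Everything then depends on the Riesz energy
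\begin{equation}\label{energy}
\int ds\iint|G(s,dy)|\,|G(s,dy')|\,|y-y'|^{-\theta},\qquad\theta=\beta+2\alpha,
\end{equation}
which for Kirchhoff's kernel is finite exactly when $\theta<2$.

Three changes make this idea work for (\ref{op}). First, we split $G$ into pieces $G_N$ of frequency $N$ in $x$. Each piece also oscillates in $y$. Up to a negligible error, it is therefore an average of its own increments $G_N-\tau_hG_N$ with $|h|\le N^{-1+\ep}$, and (\ref{transfer}) applies without any translation invariance of $\cL$.

Secondly, we prove that the energy (\ref{energy}) of $G_N$ is $O(N^\ep)$ for all $\theta<2$ (Theorem \ref{kernel}). This is the main estimate. The method of Seeger, Sogge and Stein \cite{SSS} bounds the $L^1$ norm of $G_N$, which corresponds to $\theta=0$. Near a focus, however, their wave packets pile up, and adding their absolute values does not reach $\theta<2$. We sort the rays according to their degree of focusing $r$. Up to factors $N^\ep$, the rays of class $r$ fill a layer of thickness $1/(Nr)$, and each ray spends a time $O(r)$ in that class. These two factors cancel.

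Thirdly, the loss $N^\ep$ would prevent the use of Gronwall's lemma in H\"older norms. We recover it in $L^p$, $p<\infty$, by interpolation with the energy inequality.

Section \ref{s2} introduces the kernels $G_N$ and the class of covariances. Section \ref{s3} treats the stochastic integral, and Section \ref{s4} the equation. Section \ref{s5} contains the two results on sharpness. The proof of Theorem \ref{kernel}, which is deterministic, is given in Section \ref{s6}.

\section{The fundamental solution and the covariance}\label{s2}

We write $B_R$ for the ball of radius $R$ centred at $0$, $H^m$ for the $L^2$-Sobolev space on $\R^3$, and $\hat v(\xi)=\int e^{-i\xi\cdot y}v(y)\,dy$.

\subsection{Dyadic pieces of the fundamental solution}

We use the following classical facts (\cite[Ch.~23]{H}, \cite[Ch.~IV]{T}). Let $\mathcal M$ be $\cL$ or its formal adjoint $\cL^*$. The Cauchy problem for $\mathcal M$ is well posed in both directions of time, and supports propagate with speed at most some $c_*<\infty$. For $m\in\R$ and $s,t\in[0,T]$,
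\begin{multline}\label{en}
\|w(s)\|_{H^m}+\|\partial_sw(s)\|_{H^{m-1}}\\
\le C_m\Big(\|w(t)\|_{H^m}+\|\partial_sw(t)\|_{H^{m-1}}+\Big|\int_t^s\|\mathcal Mw(r)\|_{H^{m-1}}\,dr\Big|\Big).
\end{multline}
Let $S(t,s)g$ be the value at time $t$ of the solution of $\cL w=0$ with Cauchy data $(0,g)$ at time $s$. By Green's formula, $s\mapsto S(t,s)^*\varphi$ solves $\cL^*w=0$ with data $(0,-\varphi)$ at time $t$.

Fix a smooth radial function $\psi$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. The letter $N$ always ranges over $1,2,4,\dots$. Set $P_1=\psi(D)$ and $P_N=\psi(D/N)-\psi(2D/N)$ for $N\ge2$, and let $p_N$ be the convolution kernel of $P_N$. The kernel of $P_NS(t,s)$ is the smooth function
\[
G_N(t,x;s,\cdot)=S(t,s)^*\tau_xp_N .
\]
Set $G_N^0=G_N$ and $G_N^1=N^{-1}\partial_tG_N$. As functions of $(s,y)$, these solve $\cL^*w=0$. Their data at $s=t$ are, respectively,
\begin{equation}\label{data}
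(0,-\tau_xp_N)\qquad\mbox{and}\qquad N^{-1}\big(\tau_xp_N,\ c_0(t,\cdot)\,\tau_xp_N\big).
\end{equation}
The second pair is obtained by differentiating the first with respect to $t$. From (\ref{en}) we get, for $j=0,1$ and all $m\in\R$,
\begin{align}
\|G_N^j(t,x;s,\cdot)\|_{H^m}&\le C_mN^{m+1/2},\label{Gm}\\
\Big\|\int G_N^j(t,\cdot\,;s,y)g(y)\,dy\Big\|_{L^2}&\le C_mN^{-m}\|g\|_{H^{m-1}}.\label{Gop}
\end{align}
The next statement takes the place of Kirchhoff's formula.

\begin{thm}\label{kernel}
Let $\theta\in\,]0,2[$, $\ep>0$ and $R>0$. There is $C<\infty$ such that for $j=0,1$ and all $N$, $t\in[0,T]$ and $x\in\R^3$,
\[
\int_0^tds\int_{B_R}\int_{B_R}\frac{|G_N^j(t,x;s,y)|\,|G_N^j(t,x;s,y')|}{|y-y'|^{\theta}}\,dy\,dy'\le CN^\ep .
\]
\end{thm}

\subsection{Increments of the covariance}

By a {\em covariance} we mean a real, even, locally integrable, non-negative definite function $g$ on $\R^3$. For $v\in L^2$ with compact support, set
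\[
\|v\|_g^2=\iint v(y)\overline{v(y')}\,g(y-y')\,dy\,dy'=\int|\hat v(\eta)|^2\,\mu_g(d\eta),
\]
where $\mu_g$ is the spectral measure. Let $\cH_g$ be the associated Hilbert space. Translations preserve $\|\cdot\|_g$, and $\|v\|_g\le C_R\|v\|_{L^2}$ if $v$ vanishes outside $B_R$. The function $g_h=2g-\tau_hg-\tau_{-h}g$ is again a covariance, and
\begin{equation}\label{gh}
\|v-\tau_hv\|_g=\|v\|_{g_h}.
\end{equation}

\begin{assump}\label{af}
The function $f$ is a covariance, and there is $\ba\in\,]0,1]$ with the following property. For each $\alpha\in\,]0,\ba[$ there is $\theta\in\,]0,2[$ such that, for every $R$, all $x\in B_{2R}$ and all $|h|\le1$,
\[
|f(x)|\le C_R|x|^{-\theta},\qquad|f_h(x)|\le C_R|h|^{2\alpha}\big(|x|^{-\theta}+|x+h|^{-\theta}+|x-h|^{-\theta}\big).
\]
\end{assump}

The constant function $1$ satisfies this assumption. So do the covariances of \cite{DS}, with the exponent found there.

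\begin{lemma}\label{example}
Let $f=\phi k_\beta$ be a covariance, where $0<\beta<2$, $\phi$ is bounded and $C^1$, and $\nabla\phi$ is bounded and H\"older continuous of order $\gamma\in\,]0,1]$. Then Assumption \ref{af} holds with $\ba=\frac{2-\beta}2\wedge\frac{1+\gamma}2$. In particular, $\ba=1-\beta/2$ for $f=k_\beta$.
\end{lemma}

\noindent{\it Proof.} Take $\theta=\beta+2\alpha$. The bound on $f$ is clear. If $|x|<2|h|$, each point $z\in\{x,x+h,x-h\}$ satisfies $|f(z)|\le C|z|^{-\beta}\le C|3h|^{2\alpha}|z|^{-\theta}$. If $|x|\ge2|h|$, we write
\[
f_h(x)=\phi(x)(k_\beta)_h(x)+k_\beta(x)\phi_h(x)-\sum_\pm\big(\phi(x\pm h)-\phi(x)\big)\big(k_\beta(x\pm h)-k_\beta(x)\big).
\]
By Taylor's formula, this is at most $C(|h|^2|x|^{-\beta-2}+|h|^{1+\gamma}|x|^{-\beta}+|h|^2|x|^{-\beta-1})$ in absolute value. On $B_{2R}$, each term is at most $C_R|h|^{2\alpha}|x|^{-\theta}$. \hfill$\Box$

\section{Regularity of the stochastic integral}\label{s3}

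In this section, $R\ge2$ is fixed and $f$ satisfies Assumption \ref{af}. Integrals with respect to $F$ are It\^o integrals of predictable $\cH_f$-valued processes; see \cite{DQ} for their relation with Walsh's integral. Given a covariance $g$, $j\in\{0,1\}$, and a function $Z(s,y)$ that vanishes for $y\notin B_R$, define
\[
Q^{g,j}_N[Z](t,x)=\Big(\int_0^t\|G_N^j(t,x;s,\cdot)Z(s,\cdot)\|_g^2\,ds\Big)^{1/2}.
\]
We say that $g\in\cC(\theta,M)$ if there are points $h_1,h_2,h_3$ such that $|g(x)|\le M^2\sum_i|x-h_i|^{-\theta}$ on $B_{2R}$.

\subsection{Regularity in space}

\begin{lemma}\label{Lp}
Let $\theta\in\,]0,2[$ and $p\in[2,\infty[$. There are $\kappa>0$ and $C<\infty$ such that for all $g\in\cC(\theta,M)$ and all $N$, $j$, $t$ and $Z$,
\[
\|Q^{g,j}_N[Z](t,\cdot)\|_{L^p(\R^3)}\le CMN^{-\kappa}\|Z\|_{L^p([0,t]\times B_R)}.
\]
\end{lemma}

\noindent{\it Proof.} The left-hand side is the norm in $L^p(\R^3;L^2([0,t];\cH_g))$ of a linear function of $Z$. We interpolate between $p=\infty$ and $p=2$.

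If $v\ge0$, the Cauchy--Schwarz inequality for the covariance $k_\theta$ gives
\[
\iint v(y)v(y')|y-y'-h_i|^{-\theta}\,dy\,dy'\le\|v\|^2_{k_\theta}.
\]
We apply this to $v=|G_N^j|1_{B_R}$. By Theorem \ref{kernel}, the norm of the operator for $p=\infty$ is at most $C_\ep MN^\ep$, for every $\ep>0$.

For $p=2$, choose $\chi\in C_c^\infty(B_{1/2})$ with $|\hat\chi|\ge1$ on $B_1$. For $\varrho\ge1$ and $\xi\in\R^3$, the test function $v(y)=\varrho^3\chi(\varrho y)e^{i\xi\cdot y}$ yields
\[
\mu_g(\xi+B_\varrho)\le\|v\|_g^2\le C\varrho^3\int_{B_{1/\varrho}}|g|\le CM^2\varrho^\theta .
\]
Fix $m\in\,]0,1-\theta/2[$. Summing over dyadic $\varrho$, we get
\[
\sup_\xi\int(1+|\xi-\eta|^2)^{m-1}\mu_g(d\eta)\le CM^2.
\]
Hence, by (\ref{Gop}) and Plancherel's identity,
\begin{align*}
\int\|G_N^j(t,x;s,\cdot)Z(s)\|_g^2\,dx&=\int\mu_g(d\eta)\Big\|\int G_N^j(t,\cdot\,;s,y)e^{-i\eta\cdot y}Z(s,y)\,dy\Big\|_{L^2}^2\\
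&\le CN^{-2m}\int\mu_g(d\eta)\,\|e^{-i\eta\cdot}Z(s)\|_{H^{m-1}}^2\\
&\le CM^2N^{-2m}\|Z(s)\|_{L^2}^2.
\end{align*}
The Riesz--Thorin theorem for Hilbert-valued functions now gives the bound $CMN^{\ep-2m/p}$. Take $\ep=\kappa=m/p$. \hfill$\Box$
\medskip

For a random function $v$ on $\R^3$, let $\|v\|_p$ be its norm in $L^p(\Omega\times\R^3)$, and set
\[
[v]_{\alpha,p}=\|v\|_p+\sup_{0<|h|\le1}|h|^{-\alpha}\|v-\tau_hv\|_p.
\]
The next lemma carries out the transfer of increments.

\begin{lemma}\label{trans}
Let $p\in\,]2,\infty[$ and $\alpha\in\,]0,\ba[$. There are $\kappa>0$ and $C<\infty$ such that for all $N$, $j$, $t$ and every random field $Z$ that vanishes for $y\notin B_{R-1}$,
\[
\|Q_N^{f,j}[Z](t,\cdot)\|_p\le CN^{-\alpha-\kappa}\Big(\int_0^t[Z(s)]_{\alpha,p}^p\,ds\Big)^{1/p}.
\]
\end{lemma}

\noindent{\it Proof.} By Assumption \ref{af}, there is $\theta<2$ such that $f\in\cC(\theta,C)$ and $f_h\in\cC(\theta,C|h|^\alpha)$ for $|h|\le1$. Let $2\kappa<1$ be an exponent given by Lemma \ref{Lp} for $\theta$ and $p$, and set $\ell=N^{-1+\kappa}$. Let $\chi_\ell(h)=\ell^{-3}\chi(h/\ell)$, where $\chi\in C_c^\infty(B_1)$ is a probability density. Writing $G$ for $G_N^j(t,x;s,\cdot)$, we have
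\begin{equation}\label{split}
G=\int\chi_\ell(h)\,(G-\tau_hG)\,dh+G*\chi_\ell .
\end{equation}
By (\ref{transfer}) and (\ref{gh}),
\[
\|(G-\tau_hG)Z\|_f\le\|GZ\|_{f_h}+\|G\,(Z-\tau_{-h}Z)\|_f.
\]
We apply Lemma \ref{Lp} to both terms, for each outcome of $Z$, and then use Minkowski's inequality in $h$. The first term of (\ref{split}) thus contributes at most
\[
CN^{-2\kappa}\ell^\alpha\Big(\int_0^t[Z(s)]^p_{\alpha,p}\,ds\Big)^{1/p},
\]
and $N^{-2\kappa}\ell^\alpha\le N^{-\alpha-\kappa}$.

Consider now the operator of Lemma \ref{Lp} with $G$ replaced by $G*\chi_\ell$, acting on functions supported in $B_{R-1}$. For $p=2$ its norm is bounded, because $(\tau_hG)Z=\tau_h(G\,\tau_{-h}Z)$. For $p=\infty$, by (\ref{Gm}), its norm is at most
\[
C\sup_{x,s}\|G*\chi_\ell\|_{L^2}\le C_m\ell^{-m}\sup_{x,s}\|G\|_{H^{-m}}\le C_mN^{1/2-\kappa m}
\]
for every $m>0$. Since $p>2$, interpolation gives a norm $O(N^{-2})$ in $L^p$. \hfill$\Box$
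\medskip

Let $Z$ and $\tilde Z$ be predictable random fields that vanish for $y\notin B_{R-1}$. Define
\[
V_N(t,x)=\int_0^t\!\!\int G_N(t,x;s,y)Z(s,y)\,F(ds,dy)+\int_0^t\!\!\int G_N(t,x;s,y)\tilde Z(s,y)\,dy\,ds,
\]
and $V=V[Z,\tilde Z]=\sum_NV_N$. For the covariance $1$, we have $\|v\|_1=|\int v|$. Burkholder's inequality and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{bdg}
\|V_N(t,x)\|_{L^p(\Omega)}\le C\big\|Q_N^{f,0}[Z](t,x)+Q_N^{1,0}[\tilde Z](t,x)\big\|_{L^p(\Omega)}.
\end{equation}
Lemmas \ref{Lp} and \ref{trans} apply to both terms on the right.

\begin{thm}\label{space}
(a) Let $p\in[2,\infty[$. Then
\[
\|V(t)\|_p^p\le C\int_0^t\big(\|Z(s)\|_p^p+\|\tilde Z(s)\|_p^p\big)\,ds.
\]
When the right-hand side is finite, the series for $V(t)$ converges absolutely in $L^p(\Omega\times\R^3)$, and for $\varphi\in C_c^\infty(\R^3)$, a.s.,
\begin{equation}\label{weakV}
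\langle V(t),\varphi\rangle=\int_0^t\!\!\int(S(t,s)^*\varphi)(y)\,\big(Z(s,y)\,F(ds,dy)+\tilde Z(s,y)\,dy\,ds\big).
\end{equation}
(b) Let $p\in\,]2,\infty[$ and $\alpha\in\,]0,\ba[$. Then
\[
[V(t)]_{\alpha,p}^p\le C\int_0^t\big([Z(s)]^p_{\alpha,p}+[\tilde Z(s)]_{\alpha,p}^p\big)\,ds.
\]
\end{thm}

\noindent{\it Proof.} The inequality in (a) and the convergence follow from (\ref{bdg}) and Lemma \ref{Lp}, since $\sum_NN^{-\kappa}<\infty$. By the stochastic Fubini theorem, $\langle V_N(t),\varphi\rangle$ is the right-hand side of (\ref{weakV}) with $\varphi$ replaced by $P_N\varphi$. The series $\sum_NS(t,s)^*P_N\varphi$ converges to $S(t,s)^*\varphi$ in $L^2$, uniformly in $s$. This proves (\ref{weakV}), and also shows that $V_N(t)=P_NV(t)$.

By Bernstein's inequality,
\[
\|V_N(t)-\tau_hV_N(t)\|_p\le C(N|h|)^\alpha\|V_N(t)\|_p.
\]
Part (b) now follows from (\ref{bdg}) and Lemma \ref{trans} by summing over $N$. \hfill$\Box$

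\subsection{Pointwise values and regularity in time}

\begin{thm}\label{point}
Let $3/p<\alpha<\ba$, and suppose that
\[
K^p:=\int_0^T\big([Z(s)]^p_{\alpha,p}+[\tilde Z(s)]_{\alpha,p}^p\big)\,ds<\infty.
\]
Then, for {\em every} $(t,x)$, the series $\sum_NG_N(t,x;\cdot,\cdot)Z$ converges in $L^p(\Omega;L^2([0,t];\cH_f))$, and the series for $V(t,x)$ converges in $L^p(\Omega)$. Moreover, $\|V(t,x)\|_{L^p(\Omega)}\le CK$ and
\[
\|V(t,x)-V(t',x')\|_{L^p(\Omega)}\le CK\big(|t-t'|+|x-x'|\big)^{\alpha-3/p}.
\]
\end{thm}

\noindent{\it Proof.} Let $\tilde p_N$ be the kernel of $\psi(D/2N)$. Since $p_N=\tilde p_N*p_N$,
\begin{equation}\label{repro}
G_N^j(t,x;s,y)=\int\tilde p_N(x-z)\,G_N^j(t,z;s,y)\,dz.
\end{equation}
If $1/p+1/p'=1$, then
\[
\|\tilde p_N\|_{L^{p'}}\le CN^{3/p},\qquad\|\tilde p_N-\tau_h\tilde p_N\|_{L^{p'}}\le CN^{1+3/p}|h|.
\]
From (\ref{repro}), H\"older's inequality in $z$ and Lemma \ref{trans}, we obtain for $j=0,1$
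\begin{equation}\label{supx}
\sup_{t,x}\big\|Q_N^{f,j}[Z](t,x)+Q_N^{1,j}[\tilde Z](t,x)\big\|_{L^p(\Omega)}\le CKN^{3/p-\alpha-\kappa}.
\end{equation}
This proves the convergence of both series and the bound on $V(t,x)$. In the same way, the kernel $G_N(t,x;\cdot)-G_N(t,x';\cdot)$ satisfies (\ref{supx}) with an extra factor $N|x-x'|$.

For increments in time, note that $G_N(s,x;s,\cdot)=0$. Hence, for $t<t'$,
\[
G_N(t',x;s,\cdot)1_{\{s<t'\}}-G_N(t,x;s,\cdot)1_{\{s<t\}}=N\int_t^{t'}G_N^1(r,x;s,\cdot)1_{\{s<r\}}\,dr.
\]
By Minkowski's inequality, this kernel satisfies (\ref{supx}) with an extra factor $N|t-t'|$. With $d=|t-t'|+|x-x'|$, Burkholder's inequality gives
\[
\|V_N(t,x)-V_N(t',x')\|_{L^p(\Omega)}\le CKN^{3/p-\alpha-\kappa}(1\wedge Nd)\le CKN^{-\kappa}d^{\alpha-3/p}.
\]
It remains to sum over $N$. \hfill$\Box$
\medskip

The same computation, with Lemma \ref{Lp} in place of Lemma \ref{trans}, shows that in the setting of Theorem \ref{space}(a) each $V_N$ is continuous in $L^p(\Omega)$. Being adapted, $V_N$ has a predictable version, and so does $V$. We always use these versions.

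\section{Path properties of the solution}\label{s4}

Let $u^0$ solve $\cL u^0=0$ with data $(v_0,\tilde v_0)$. We assume that $u^0$ is locally H\"older continuous on $[0,T]\times\R^3$ of some order $\alpha_0\in\,]0,1]$. Smooth data give $\alpha_0=1$. For $\alpha_0<1$, by (\ref{en}) and Sobolev's embedding, it suffices that $v_0\in H_{\rm loc}^{3/2+\alpha_0}$ and $\tilde v_0\in H_{\rm loc}^{1/2+\alpha_0}$.

A {\em solution} of (\ref{spde}) is a predictable field $u$ such that $\sup_tE\int_{B_n}u(t,x)^2dx<\infty$ for all $n$ and, for all $t$ and $\varphi\in C_c^\infty(\R^3)$, a.s.,
\begin{equation}\label{weak}
\langle u(t)-u^0(t),\varphi\rangle=\int_0^t\!\!\int(S(t,s)^*\varphi)(y)\,\big(\sigma(u(s,y))\,F(ds,dy)+b(u(s,y))\,dy\,ds\big).
\end{equation}
Two solutions are identified if, for each $t$, they agree a.e.\ on $\Omega\times\R^3$. Set $D_n(t)=B_{n+c_*(T-t)}$. If $\varphi$ is supported in $D_n(t)$ and $s\le t$, then $S(t,s)^*\varphi$ is supported in $D_n(s)$.

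\begin{thm}\label{main}
Let $\cL$ be as in (\ref{op}), let $\sigma$ and $b$ be Lipschitz, and let $f$ satisfy Assumption \ref{af}. Then (\ref{spde}) has a unique solution. It has a continuous version $u$ with the following properties.

(a) For every $p\in[2,\infty[$, $\alpha<\alpha_0\wedge\ba$ and $n$, there is $C<\infty$ such that for $(t,x),(t',x')\in[0,T]\times B_n$,
\[
E|u(t,x)|^p\le C,\qquad E|u(t,x)-u(t',x')|^p\le C\big(|t-t'|+|x-x'|\big)^{\alpha p}.
\]

(b) Almost surely, $u$ is locally H\"older continuous on $[0,T]\times\R^3$ of every order less than $\alpha_0\wedge\ba$.

(c) The equation holds at each point. Namely, if $\chi\in C_c^\infty(\R^3)$ equals $1$ on $D_n(0)$, then for every $(t,x)\in[0,T]\times B_n$, a.s.,
\[
u(t,x)=u^0(t,x)+V[\chi\sigma(u),\chi b(u)](t,x),
\]
where the integrals at $(t,x)$ are those of Theorem \ref{point}.
\end{thm}

\noindent{\it Proof.} {\em Uniqueness.} Suppose that $u$ and $u'$ satisfy (\ref{weak}) for all $t$ and all $\varphi$ supported in $D_n(t)$. By (\ref{weakV}), $u(t)-u'(t)$ coincides on $D_n(t)$ with $V[Z,\tilde Z](t)$, where
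\[
Z(s)=\big(\sigma(u(s))-\sigma(u'(s))\big)1_{D_n(s)},\qquad\tilde Z(s)=\big(b(u(s))-b(u'(s))\big)1_{D_n(s)}.
\]
By Theorem \ref{space}(a) with $p=2$, the function $e(t)=\|(u(t)-u'(t))1_{D_n(t)}\|_2^2$ satisfies $e(t)\le C\int_0^te(s)\,ds$. Hence $e=0$.

{\em Existence.} Fix $n$ and $\chi$ as in (c), and choose $R$ so that $\chi$ is supported in $B_{R-1}$. Set $v^0=0$ and
\[
v^{k+1}=V[\chi\sigma(u^0+v^k),\chi b(u^0+v^k)].
\]
For every $p\ge2$, Theorem \ref{space}(a) gives $\sup_t\|v^1(t)\|_p<\infty$ and
\[
\|v^{k+1}(t)-v^k(t)\|_p^p\le C\int_0^t\|v^k(s)-v^{k-1}(s)\|_p^p\,ds.
\]
Thus $v^k(t)$ converges in $L^p(\Omega\times\R^3)$, uniformly in $t$. The limit $v$ does not depend on $p$ and satisfies
\[
v=V[\chi\sigma(u^0+v),\chi b(u^0+v)].
\]

Let $0<\alpha<\alpha_0\wedge\ba$ and $p>3/\alpha$. Since $\sigma$ is Lipschitz and $u^0$ is H\"older continuous,
\begin{equation}\label{comp}
[\chi\sigma(u^0(s)+w)]_{\alpha,p}\le C\big(1+[w]_{\alpha,p}\big)
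\end{equation}
for every random function $w$. The same holds for $b$. Theorem \ref{space}(b) then gives
\[
[v^{k+1}(t)]^p_{\alpha,p}\le C\int_0^t\big(1+[v^k(s)]^p_{\alpha,p}\big)\,ds.
\]
By induction, $[v^k(t)]^p_{\alpha,p}\le e^{Ct}-1$, and this bound passes to the limit $v$. By (\ref{comp}), Theorem \ref{point} applies to $v$. We may take $p$ arbitrarily large and $\alpha$ arbitrarily close to $\alpha_0\wedge\ba$. Therefore $u^{(n)}=u^0+v$ satisfies the bounds in (a). By Kolmogorov's criterion, it has a version that satisfies (b).

By (\ref{weakV}), $u^{(n)}$ satisfies (\ref{weak}) for $\varphi$ supported in $D_n(t)$. The uniqueness argument shows that $u^{(n)}=u^{(n')}$ on $[0,T]\times B_n$ for $n'\ge n$. These fields therefore define a solution $u$ on $[0,T]\times\R^3$, which satisfies (a) and (b).

Finally, by (a), Theorem \ref{point} applies to $\chi\sigma(u)$ and $\chi b(u)$. By (\ref{weakV}) and (\ref{weak}), the identity in (c) holds for a.e.\ $x\in B_n$. Both sides are continuous in $L^p(\Omega)$, so it holds for every $x\in B_n$. \hfill$\Box$

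\section{Sharpness of the exponent and of the hypothesis}\label{s5}

In this section, $\sigma\equiv1$, $b\equiv0$ and $u^0\equiv0$. Then $\langle u(t),\varphi\rangle$ is a centred Gaussian variable with variance $\int_0^t\|S(t,s)^*\varphi\|_f^2\,ds$. The first statement extends the spatial part of \cite[Theorem 5.1]{DS} to all operators (\ref{op}).

\begin{prop}
Let $f=k_\beta$, $t>0$, $x\in\R^3$ and $\alpha\in\,]1-\beta/2,1]$. Almost surely, $u(t,\cdot)$ is not $\alpha$-H\"older continuous in any neighbourhood of $x$.
\end{prop}

\noindent{\it Proof.} Take a non-zero $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=0$. Set $\varphi_N=N^3\varphi(N(\cdot-x))$, $w(s)=S(t,s)^*\varphi_N$ and $m=(\beta-3)/2$. The spectral measure of $k_\beta$ is $c|\xi|^{2m}d\xi$, so $\|w\|_f\ge c\|w\|_{H^m}$. Applying (\ref{en}) from time $s$ to time $t$, we get
\begin{equation}\label{rev}
\|w(s)\|_{H^m}^2+\|\partial_sw(s)\|^2_{H^{m-1}}\ge c\|\varphi_N\|_{H^{m-1}}^2\ge cN^{\beta-2}.
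\end{equation}
Fix a non-zero $\zeta\in C_c^\infty(]0,t[)$. The equation gives $\|\partial_s^2w\|_{H^{m-2}}\le C(\|w\|_{H^m}+\|\partial_sw\|_{H^{m-1}})$. An integration by parts in $s$ then yields
\[
\int_0^t\zeta^2\|\partial_sw\|_{H^{m-1}}^2\,ds\le C\int_0^t\|w\|_{H^m}\big(\|w\|_{H^m}+|\zeta|\,\|\partial_sw\|_{H^{m-1}}\big)\,ds.
\]
Hence the left-hand side is at most $C\int_0^t\|w\|_{H^m}^2ds$. Together with (\ref{rev}), this shows that $\langle u(t),\varphi_N\rangle$ has variance at least $cN^{\beta-2}$. Consequently, for every $M$,
\[
P\big(|\langle u(t),\varphi_N\rangle|\le MN^{-\alpha}\big)\le CMN^{1-\beta/2-\alpha}\longrightarrow0.
\]
On the other hand, if $u(t,\cdot)$ is $\alpha$-H\"older continuous near $x$, then $\langle u(t),\varphi_N\rangle=O(N^{-\alpha})$. This event therefore has probability zero. \hfill$\Box$
\medskip

For $0<\beta<1$, the covariance $f(x)=|x_3|^{-\beta}$ has spectral measure $c|\xi_3|^{\beta-1}d\xi_3$ on the third axis, so it satisfies (\ref{dalang}). For $\cL=\partial_t^2-\Delta$, the equation then reduces to a one-dimensional one, whose solution is H\"older continuous.

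\begin{prop}\label{counter}
There is an operator (\ref{op}), independent of time and equal to $\partial_t^2-\Delta$ outside a small ball, with the following property. For $f(x)=|x_3|^{-\beta}$, $0<\beta<1$, and each $t>1$, the solution $u(t,\cdot)$ is a.s.\ essentially unbounded in every neighbourhood of $0$.
\end{prop}

\noindent{\it Proof.} Near $e_3=(0,0,1)$, the map $y\mapsto(y_1,y_2,(y_3^2-y_1^2-y_2^2)^{1/2})$ differs from the identity by $O(|y-e_3|^2)$. Cutting off the difference, we obtain a diffeomorphism $\Gamma$ of $\R^3$ that is the identity outside a small ball around $e_3$ and satisfies $|\Gamma(y)|=y_3$ near $e_3$. Set
\[
\cL w=\partial_t^2w-\big(\Delta(w\circ\Gamma^{-1})\big)\circ\Gamma.
\]
By Kirchhoff's formula, $S(t,s)$ preserves positivity and $S(t,s)g(0)=\int g\,d\nu_{t-s}$. Here $\nu_r$ is the image under $\Gamma^{-1}$ of the uniform measure of mass $r$ on the sphere $\partial B_r$. For $r$ close to $1$, $\nu_r$ gives positive mass to the plane $\{y_3=r\}$. Hence
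\[
\iint f(y-y')\,\nu_r(dy)\,\nu_r(dy')=\infty.
\]

Let $\varphi_n$ be smooth probability densities supported in $B_{1/n}$. The non-negative measures $S(t,s)^*\varphi_n\,dy$ converge weakly to $\nu_{t-s}$. Since $f$ is non-negative and lower semicontinuous, Fatou's lemma shows that the variance of $\langle u(t),\varphi_n\rangle$ tends to infinity. These Gaussian variables are therefore a.s.\ unbounded. \hfill$\Box$

\section{Riesz energy of the dyadic kernels}\label{s6}

We now prove Theorem \ref{kernel}. Fix $\ep\in\,]0,1/4[$ and set
\[
\delta=N^{-1/2+\ep}.
\]
Constants may depend on $\cL,T,R,\theta,\ep$ and on the indices $k,m$ below. They do not depend on $N$, $t$, $x$, $s$ or the direction of a ray. By (\ref{Gm}), we may assume that $N$ is large. The quantity
\[
I(v)=\big\||v|1_{B_R}\big\|_{k_\theta}
\]
is a seminorm, and we must bound $\int_0^tI(G_N^j)^2ds$. From $2|v(y)||v(y')|\le|v(y)|^2+|v(y')|^2$ we get, for every Borel set $E$,
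\begin{equation}\label{schur}
I(v1_E)^2\le\|v\|_{L^2}^2\,\sup_y\int_{E\cap B_R}|y-z|^{-\theta}dz.
\end{equation}
In particular, $I(v)\le C\|v\|_{L^2}$.

We use the standard calculus of the symbol classes $S^m=S^m_{1,0}$, with bounds that are uniform on $\R^3$ \cite[\S18.1]{H}. All families of symbols below are bounded in their class. Let $\vartheta(\eta)$ be smooth, zero near $0$ and equal to $1$ for $|\eta|\ge1$. Set $\lambda(s,y,\eta)=(\sum a_{ij}(s,y)\eta_i\eta_j)^{1/2}$.

\subsection{Decomposition into wave packets}

Write $\cL^*=\partial_s^2-c_0\partial_s+L_0$, where $L_0$ acts in $y$ and has principal symbol $\lambda^2$. If $\partial_sw=X(s)w$, then
\[
\cL^*w=(X^2+\partial_sX-c_0X+L_0)w.
\]
For $X=\Op(\pm i\lambda\vartheta)$, the operator in parentheses has a symbol $r_\pm\in S^1$. Adding $e\in S^0$ to the symbol of $X$ changes $r_\pm$ by $\pm2i\lambda\vartheta e$ modulo $S^0$. With $e_\pm=\mp\vartheta r_\pm/(2i\lambda)$ and
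\[
X_\pm=\Op(\pm i\lambda\vartheta+e_\pm),
\]
the operator in parentheses therefore has order $0$. Since $X_\pm+X_\pm^*$ has order $0$, the Cauchy problem for $\partial_s-X_\pm$ is well posed in every $H^m$, and \cite[\S23.1]{H}
\begin{equation}\label{en1}
\|w(s)\|_{H^m}\le C\Big(\|w(t)\|_{H^m}+\int_s^t\|(\partial_r-X_\pm)w(r)\|_{H^m}\,dr\Big).
\end{equation}

\begin{lemma}\label{half}
We have $G_N^j(t,x;s,\cdot)=w_+(s)+w_-(s)+O_{L^2}(N^{-1/2})$. Here $\partial_sw_\pm=X_\pm w_\pm$ and $w_\pm(t)=\varphi_\pm$, where
\[
\hat\varphi_\pm(\xi)=e^{-ix\cdot\xi}N^{-1}m_\pm(\xi/N)
\]
and $m_\pm$ belongs to a bounded set of smooth functions supported in $\{1/2\le|\xi|\le2\}$.
\end{lemma}

\noindent{\it Proof.} Let $\lambda_0=\lambda(t,x,D)$, a Fourier multiplier. Take $\varphi_\pm=\mp(2i\lambda_0)^{-1}\tau_xp_N$ if $j=0$, and $\varphi_\pm=\tau_xp_N/(2N)$ if $j=1$. The pair $(\varphi_++\varphi_-,\ i\lambda_0(\varphi_+-\varphi_-))$ equals the data (\ref{data}), except for the term $N^{-1}c_0\tau_xp_N$. That term is $O(N^{-1/2})$ in $H^{-1}$.

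Next, $(\lambda(t,y,\eta)-\lambda(t,x,\eta))\vartheta(\eta)=\sum_l(y_l-x_l)\lambda_l(y,\eta)$ with $\lambda_l\in S^1$. Hence
\[
\|(X_\pm(t)\mp i\lambda_0)\varphi_\pm\|_{H^{-1}}\le C\sum_l\|(y_l-x_l)\varphi_\pm\|_{L^2}+C\|\varphi_\pm\|_{H^{-1}}\le CN^{-1/2}.
\]
Finally, $\|\cL^*w_\pm\|_{H^{-1}}\le C\|w_\pm\|_{H^{-1}}\le CN^{-1/2}$ by (\ref{en1}). We conclude by applying (\ref{en}) with $m=0$ to $G_N^j-w_+-w_-$. \hfill$\Box$
\medskip

It suffices to treat one of $w_\pm$, and we drop the sign. Thus $X=\Op(-i\Lambda\vartheta+e)$, where $\Lambda=\lambda$ or $\Lambda=-\lambda$. Let $\Phi_{s,t}$ be the flow from time $t$ to time $s$ of the system
\[
\dot y=\partial_\eta\Lambda,\qquad\dot\eta=-\partial_y\Lambda,\qquad\eta\ne0.
\]
It commutes with dilations of $\eta$, and on $\{|\eta|=1\}$ its derivatives of each positive order are bounded. By Euler's identity, it preserves the form $\eta\cdot dy$. For $\omega\in S^2$, define the ray
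\[
(y(s,\omega),\eta(s,\omega))=\Phi_{s,t}(x,\omega),
\]
for which $C^{-1}\le|\eta(s,\omega)|\le C$, and the plate
\[
\Pi(s,\omega)=\big\{z:\ |z-y(s,\omega)|\le\delta,\ \ |\eta(s,\omega)\cdot(z-y(s,\omega))|\le\delta^2\big\}.
\]

We use the angular decomposition of \cite{SSS}. Let $(\omega_\nu)$ be a maximal $N^{-1/2}$-separated subset of $S^2$; it has $O(N)$ elements. Let $(\chi_\nu)$ be a partition of unity on $S^2$, with $\chi_\nu$ supported within $2N^{-1/2}$ of $\omega_\nu$ and with derivatives of order $k$ bounded by $C_kN^{k/2}$. Set $\varphi_\nu=\chi_\nu(D/|D|)\varphi$, and let $w_\nu$ solve $\partial_sw_\nu=Xw_\nu$ with $w_\nu(t)=\varphi_\nu$. Then $w=\sum_\nu w_\nu$. Each $\hat\varphi_\nu$ is supported in a set of volume $O(N^2)$, and $|\hat\varphi|\le C/N$. By (\ref{en1}), for every set $\mathcal I$ of indices,
\begin{equation}\label{orth}
\Big\|\sum_{\nu\in\mathcal I}w_\nu(s)\Big\|_{L^2}^2\le C\,\#\mathcal I.
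\end{equation}

It is well known that such wave packets follow the rays (see \cite{SSS,S}). We prove the form of this fact that we need, by the commutator argument of Egorov's theorem.

\begin{lemma}\label{packet}
For every $k$, we have $\|w_\nu(s)\|_{L^2(\R^3\setminus\Pi(s,\omega_\nu))}\le C_kN^{-2\ep k}$.
\end{lemma}

\noindent{\it Proof.} Fix a time $s_1$, write $(y_*,\eta_*)=\Phi_{s_1,t}(x,\omega_\nu)$, and set
\[
W(y)=\frac{|y-y_*|^2+i\eta_*\cdot(y-y_*)}{1+|y-y_*|^2}.
\]
Outside $\Pi(s_1,\omega_\nu)$, we have $|W|\ge\delta^2/2=N^{-1+2\ep}/2$. It is thus enough to prove that $\|W^kw_\nu(s_1)\|_{L^2}\le C_kN^{-k}$.

Regard $W$ as a function on phase space, and set $a(s)=\vartheta\cdot(W\circ\Phi_{s_1,s})\in S^0$ and $A(s)=\Op(a(s))$. We claim that for all integers $k\ge0$ and all $m\in\R$,
\begin{equation}\label{Ak}
\|A(s)^kw_\nu(s)\|_{H^m}\le C_{k,m}N^{m-k}.
\end{equation}
This suffices, because $A(s_1)^k-W^k$ has order $-\infty$, and the case $k=0$ of (\ref{Ak}) controls its action on $w_\nu(s_1)$.

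Since $W\circ\Phi_{s_1,s}$ is constant along the flow, $[\partial_s-X,A]$ has order $-1$. Each further commutator with $A$ lowers the order by one. Hence
\[
(\partial_s-X)A^kw_\nu=\sum_{l=1}^kR_{k,l}A^{k-l}w_\nu,\qquad R_{k,l}\in\Op S^{-l}.
\]
By (\ref{en1}) and induction on $k$, it remains to prove (\ref{Ak}) for $s=t$.

Choose orthonormal coordinates $y=(y_1,y')$ in which $x=0$ and $\omega_\nu=(1,0,0)$. Call {\em packet} a family of functions
\[
Nq(Ny_1,N^{1/2}y'),
\]
where $\hat q$ ranges over a bounded set of smooth functions supported in a fixed compact subset of $\{\Xi_1>0\}$. A packet is $O(N^m)$ in every $H^m$, and $\varphi_\nu$ is a packet.

At the point $(0,\omega_\nu)$, the function $W\circ\Phi_{s_1,t}$ vanishes. Its differential there is $i\,dy_1$, because the flow preserves $\eta\cdot dy$. By Taylor's formula, for $|\zeta|\le1$,
\[
a(t,y,(1,\zeta))=iy_1+\sum_{\mathfrak m}\mathfrak m(y,\zeta)\,a_{\mathfrak m}(y,\zeta),
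\]
where $\mathfrak m$ ranges over the monomials of degree $2$ and the $a_{\mathfrak m}$ are bounded with all their derivatives. By homogeneity, the rescaled symbol
\[
N\,a\big(t,(N^{-1}Y_1,N^{-1/2}Y'),(N\Xi_1,N^{1/2}\Xi')\big)
\]
and each of its derivatives are then $O(1+|Y|^2)$, uniformly for large $N$ and for $\Xi$ in a compact subset of $\{\Xi_1>0\}$. Integrating by parts in $\Xi$, we see that $NA(t)$ maps a packet to a family of the same form, with $q$ bounded in the Schwartz class.

To control the support of $\hat q$, replace $a(t)$ by $a_N=\psi(N^{-1/2}D_y)a(t)$. The difference $a(t)-a_N$ is $O(N^{-l})$ in $S^0$ for every $l$, so the preceding bounds also hold for $a_N$. Moreover, $\Op(a_N)$ moves Fourier supports by at most $2N^{1/2}$. In the rescaled variables, this is at most $2N^{-1/2}$ in $\Xi_1$ and at most $2$ in $\Xi'$. Therefore $N\Op(a_N)$ maps packets to packets for large $N$, and
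\[
\|\Op(a_N)^k\varphi_\nu\|_{H^m}\le CN^{m-k}.
\]
Since $A(t)^k-\Op(a_N)^k$ has norm $O(N^{-k})$ on $H^m$, this proves (\ref{Ak}) for $s=t$. \hfill$\Box$

\subsection{Two estimates on the rays}

Let $J(s)$ and $K(s)$ be the differentials of $y(s,\omega)$ and $\eta(s,\omega)$ with respect to $\omega$. They are linear maps from the plane $T_\omega S^2$ to $\R^3$. The flow preserves $\eta\cdot dy$ and its exterior derivative, so for all $e,e'\in T_\omega S^2$,
\begin{equation}\label{gauss}
\eta(s,\omega)\cdot J(s)e=0,\qquad J(s)e\cdot K(s)e'=J(s)e'\cdot K(s)e.
\end{equation}
We measure the focusing of a ray by
\[
\rho(s,\omega)=\min_{|e|=1}|J(s)e|,
\]
which is bounded, and vanishes at $s=t$ and at conjugate points. The first lemma is a quantitative form of the classical fact that conjugate points are isolated.

\begin{lemma}\label{time}
For all $\omega$ and $r>0$, the set $\{s\in[0,t]:\rho(s,\omega)\le r\}$ has measure at most $Cr$.
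\end{lemma}

\noindent{\it Proof.} We may assume that $r$ is small. Let $B(s)$ be the Hessian of $\Lambda$ in $\eta$ along the ray. It is semi-definite, and $|Bv\cdot v|\ge c\,{\rm dist}(v,\R\eta)^2$. The linearised flow gives
\[
\dot J=BK+(\partial_y\partial_\eta\Lambda)J.
\]

Suppose that $|J(s)e|\le r$ for a unit vector $e$. For $z\in\R$, the differential of $\Phi_{s,t}$ maps $(0,e-z\omega)$ to $(Je,Ke-z\eta)$, and its inverse is bounded. Since $|e-z\omega|\ge1$, we get ${\rm dist}(Ke,\R\eta)\ge c$. Hence
\begin{equation}\label{diag}
|B(s)K(s)e\cdot K(s)e|\ge c_1>0.
\end{equation}

Let $\ell\in\,]0,1[$ be a small constant, to be chosen. Suppose that an interval of length $\ell$ contains three times $s_1,s_2,s_3$ of our set, at mutual distances at least $r/\ell$. Choose unit vectors $e_i$ with $|J(s_i)e_i|\le r$. For $i\ne l$, Taylor's formula gives
\[
J(s_i)e_l=(s_i-s_l)B(s_l)K(s_l)e_l+O(r+|s_i-s_l|^2).
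\]
Take the inner product with $K(s_i)e_i$. By (\ref{gauss}), the left-hand side becomes $J(s_i)e_i\cdot K(s_i)e_l=O(r)$. Divide by $s_i-s_l$, and note that $B$ and $K$ are Lipschitz in $s$. The bilinear form $q(e,e')=B(s_1)K(s_1)e\cdot K(s_1)e'$ therefore satisfies
\[
|q(e_i,e_l)|\le C\ell\quad(i\ne l),\qquad|q(e_i,e_i)|\ge c_1-C\ell,
\]
where the second bound comes from (\ref{diag}). For small $\ell$, the $3\times3$ matrix $(q(e_i,e_l))$ is thus invertible. This is impossible, since the $e_i$ lie in a plane.

It follows that, within each interval of length $\ell$, our set is covered by two intervals of length $2r/\ell$. \hfill$\Box$
\medskip

For $r>\delta$, let $E(s,r)$ be the union of the plates $\Pi(s,\omega)$ with $\rho(s,\omega)\ge r$. Let $E(s,\delta)$ be the union of all the plates $\Pi(s,\omega)$, $\omega\in S^2$.

To estimate these sets, we follow Yomdin's approach to near-critical values \cite{Y}, which rests on polynomial approximation and on the following fact.

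\begin{quote}
For each $d$ there is $n=n(d)$ with this property. Let $\Sigma\subset\R^2$ be a bounded set defined by at most seven polynomial inequalities of degree at most $d$, and let $Y_1,Y_2$ be polynomials of degree at most $d$. Then $\Sigma$ is the union of at most $n$ pieces, and any two points of one piece are joined in $\Sigma$ by a continuous path made of at most $n$ arcs. Each arc is $C^1$ in its interior, and the two coordinates, $Y_1$ and $Y_2$ are monotone along it.
\end{quote}

This follows from the cell decomposition and monotonicity theorems for semialgebraic families (\cite[Chs.~3 and 7]{vdD}; see also \cite[Ch.~4]{YC}). The pieces are the cells. In a two-dimensional cell, the path goes vertically to the graph midway between the two boundary graphs, follows it, and then goes vertically again.

\begin{lemma}\label{volume}
For all $s$ and $r\ge\delta$,
\[
\sup_y\int_{E(s,r)\cap B_R}|y-z|^{-\theta}dz\le CN^{2\ep}\delta^2/r.
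\]
\end{lemma}

\noindent{\it Proof.} Since $\rho$ is bounded, we may assume that $r\le C$. Using a fixed finite atlas, cover $S^2$ by $O(N^{2\ep})$ closed coordinate squares of side $N^{-\ep}$. Fix one of them, $\mathcal Q$, and let $E_{\mathcal Q}$ be the part of $E(s,r)$ contributed by $\omega\in\mathcal Q$. For large $N$, one component of $\eta(s,\omega)$, say $\eta_1$, is bounded away from $0$ on $\mathcal Q$. We shall prove that
\begin{equation}\label{line}
\big|\{z_1:(z_1,z')\in E_{\mathcal Q}\}\big|\le C\delta^2/r\qquad\mbox{for every }z'\in\R^2.
\end{equation}
This implies the lemma, because $|y-z|\ge|y'-z'|$ and, for $\theta<2$, $|z'|^{-\theta}$ is locally integrable in $\R^2$.

Write $y(s,\omega)=(y_1(\omega),Y(\omega))$ and $\pi(\omega)=(\eta_2,\eta_3)/\eta_1$. The first identity in (\ref{gauss}) reads $dy_1=-\pi\cdot dY$. In particular, if $\rho(s,\omega)\ge r$, then $|DY(\omega)e|\ge2c_2r|e|$ for all $e\in\R^2$, where $c_2>0$ is a constant. Fix $z'$ and set
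\[
\Psi(\omega)=y_1(\omega)+\pi(\omega)\cdot(Y(\omega)-z').
\]
Then
\begin{equation}\label{dpsi}
d\Psi=(Y-z')\cdot d\pi.
\end{equation}
If $(z_1,z')\in\Pi(s,\omega)$, then $|Y(\omega)-z'|\le\delta$ and $|z_1-\Psi(\omega)|\le C\delta^2$.

Let $\tilde Y$ be the Taylor polynomial of $Y$ of degree $\lceil1/\ep\rceil$ at the centre of $\mathcal Q$. Then $\|Y-\tilde Y\|_{C^1(\mathcal Q)}\le C/N$, which is $o(\delta)$. Consequently, every $\omega$ that contributes to the set in (\ref{line}) belongs to
\[
\Sigma=\big\{\omega\in\mathcal Q:\ |\tilde Y(\omega)-z'|\le2\delta,\ \ |D\tilde Y(\omega)e|\ge c_2r|e|\mbox{ for all }e\big\},
\]
where the second condition is omitted if $r=\delta$. That condition says that $D\tilde Y^TD\tilde Y-c_2^2r^2\,{\rm Id}$ has non-negative trace and determinant. The fact quoted above therefore applies to $\Sigma$ and the components of $\tilde Y$, with $n$ depending only on $\ep$.

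Consider one of the paths that it provides. On each arc, the components of $\tilde Y$ are monotone and stay within $2\delta$ of those of $z'$. The image of the path under $\tilde Y$ thus has length at most $C\delta$. If $r>\delta$, the lower bound on $D\tilde Y$ shows that the path itself has length at most $C\delta/r$. If $r=\delta$, the same bound holds because the coordinates are monotone on each arc.

By (\ref{dpsi}), $|\nabla\Psi|\le C\delta$ on $\Sigma$. Hence $\Psi$ oscillates by at most $C\delta^2/r$ on each of the $n$ pieces. The set in (\ref{line}) lies within $C\delta^2$ of $\Psi(\Sigma)$, so it is covered by $n$ intervals of length $C\delta^2/r$. \hfill$\Box$

\subsection{Proof of Theorem \ref{kernel}}

By Lemma \ref{half} and (\ref{schur}), it suffices to estimate $\int_0^tI(w(s))^2ds$. Let $r_l=2^l\delta$. For each $s$, divide the indices $\nu$ into the classes
\[
\mathcal I_0(s)=\{\nu:\rho(s,\omega_\nu)<2\delta\},\qquad\mathcal I_l(s)=\{\nu:r_l\le\rho(s,\omega_\nu)<2r_l\}\quad(l\ge1).
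\]
These are empty for $l>C\log N$. Set $w^l(s)=\sum_{\nu\in\mathcal I_l(s)}w_\nu(s)$.

There are $O(N)$ indices. By Lemma \ref{packet} with $k\ge1/(2\ep)$, the $L^2$ norm of $w^l(s)$ outside $E(s,r_l)$ is therefore bounded. On $E(s,r_l)$, we use (\ref{schur}), (\ref{orth}) and Lemma \ref{volume}. This gives
\[
I(w^l(s))^2\le C+C\,\#\mathcal I_l(s)\,N^{2\ep}\delta^2/r_l.
\]
By Lemma \ref{time},
\[
\int_0^t\#\mathcal I_l(s)\,ds\le\sum_\nu\big|\{s:\rho(s,\omega_\nu)\le2r_l\}\big|\le CNr_l.
\]
Therefore
\[
\int_0^tI(w^l(s))^2ds\le C+CN^{1+2\ep}\delta^2\le CN^{4\ep}.
\]
Summing over $l$, we obtain $\int_0^tI(w(s))^2ds\le CN^{4\ep}(\log N)^2$. Since $\ep$ is arbitrary, the theorem is proved. \hfill$\Box$

\end{document}
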